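\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[noabbrev,capitalize]{cleveref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
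\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Degree minus regularity in codimension 2]{Degree minus regularity for projective toric varieties of codimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cranford, Peng and Srinivasan classified the projective toric varieties of codimension $2$ that attain the Eisenbud--Goto bound on Castelnuovo--Mumford regularity. We give a short proof of their classification, over any field and without computer calculation. For a variety that is not arithmetically Cohen--Macaulay, we write the difference between degree and regularity as a sum of three nonnegative terms read off from a Gale diagram. The bound and its cases of equality both follow from this identity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Bbbk$ be a field. For a subvariety $X\subseteq\PP^{n-1}_\Bbbk$, we denote by $\reg X$ the Castelnuovo--Mumford regularity of its homogeneous ideal. Eisenbud and Goto \cite{EG} conjectured that
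\begin{equation}\label{eq:EG}
\reg X\le \deg X-\codim X+1
\end{equation}
for every nondegenerate irreducible $X$ over an algebraically closed field, and they proved this for arithmetically Cohen--Macaulay varieties. The bound also holds for curves \cite{GLP}, but McCullough and Peeva \cite{MP} showed that it fails in general. For toric varieties it remains open; see \cite{CH} for a recent weaker bound. Peeva and Sturmfels \cite{PS} settled the toric case in codimension $2$, and Cranford, Peng and Srinivasan \cite{CPS} then determined which of these varieties have \emph{maximal regularity}, meaning that $\reg X=\deg X-1$.

A projective toric variety $X_\cL$ of codimension $2$ is given by a saturated lattice $\cL\subseteq\ZZ^n$ of rank $2$ orthogonal to $(1,\dots,1)$. If the columns of a matrix form a basis of $\cL$, then its rows are called \emph{Gale vectors}, and together they form a \emph{Gale diagram} of $\cL$. A point of $\ZZ^2$ is \emph{visible} if its coordinates are coprime. The purpose of this paper is to give a simpler proof of the following theorem.

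\begin{theorem}[Cranford--Peng--Srinivasan \cite{CPS}]\label{thm:main}
Let $X_\cL$ be a nondegenerate toric variety of codimension $2$ with $n'$ nonzero Gale vectors. Then $X_\cL$ has maximal regularity if and only if one of the following holds once the zero Gale vectors are discarded.
\begin{itemize}
\item[(a)] Up to a permutation of coordinates, $\cL$ is one of the $14$ lattices in \cref{tab:ci}. Here $4\le n'\le 8$.
\item[(b)] $n'=4$, and $\{(1,0),(-1,1),(-1,1-d),(1,d-2)\}$ is a Gale diagram of $\cL$ for some $d\ge3$.
\item[(c)] $n'=5$, and the Gale diagram is $\{\bu,-\bu,\bv,\bw,-\bv-\bw\}$, where $\bu,\bv,\bw$ are visible and pairwise linearly independent, $\abs{\det(\bv,\bw)}=1$, and $\bu\ne\pm(\bv+\bw)$.
\item[(d)] $n'=6$, and the Gale diagram is $\{\pm\bu,\pm\bv,\pm\bw\}$, where $\bu,\bv,\bw$ are visible and pairwise linearly independent and $\abs{\det(\bv,\bw)}=1$.
\end{itemize}
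The variety is a complete intersection in case \textup{(a)} and in none of the other cases. In case \textup{(b)}, it is arithmetically Cohen--Macaulay exactly when $d=3$.
\end{theorem}

The proof in \cite{CPS}, which is the only one we know of, follows \cite{PS} in reducing $X_\cL$ to a curve in $\PP^3$. Most of its length goes into tracking the primary components and syzygies that this reduction creates. It also relies on results about curves \cite{GLP,HHS}, a multiplicity bound \cite{MNR}, and two computer searches.

We replace the reduction by an identity. If $X_\cL$ is not arithmetically Cohen--Macaulay, then for a suitable Gale diagram
\begin{equation}\label{eq:intro}
4(\deg X_\cL-\reg X_\cL)=2T+(\alpha_{13}-2)(\beta_{24}-2)+(\alpha_{24}-2)(\beta_{13}-2).
\end{equation}
Here $T$ is the sum of $\abs{\det(\bb,\bb')}$ over pairs of Gale vectors in opposite quadrants, and the $\alpha$'s and $\beta$'s are sums of absolute values of coordinates. All five numbers are at least $2$. This proves \eqref{eq:EG} for $X_\cL$, and equality forces $T=2$ and makes both products vanish, which leaves two short cases. The Cohen--Macaulay varieties are listed by hand. Apart from textbook material, we quote only the degree formula of Dickenstein and Sturmfels \cite{DS}.

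Several ingredients come from earlier work. The formula for the regularity in \cref{prop:reg} and the idea of grouping Gale vectors by quadrant are due to Peeva and Sturmfels; we include a short proof of the formula. For diagrams of four vectors, products like those in \eqref{eq:intro} occur in the estimates of \cite[\S6.2]{CPS}, which build on \cite[Proposition 7.7]{PS}. The configurations that arise in Case 2 of \cref{prop:equality} are those called \emph{simple} in \cite{CPS}. To our knowledge the identity itself is new.

\subsection*{Outline}
\cref{sec:prelim} fixes notation and states the two formulas we use. \cref{sec:CM} treats Cohen--Macaulay ideals. For the remaining ideals, we compute the regularity in \cref{sec:quad} and compare it with the degree in \cref{sec:identity}. We finish the proof of \cref{thm:main} in \cref{sec:proof} and pose a question in \cref{sec:future}.

\section{Preliminaries}\label{sec:prelim}

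Let $S=\Bbbk[x_1,\dots,x_n]$, graded by $\ZZ^n/\cL$ as well as by total degree. The monomials of a given degree $C\in\ZZ^n/\cL$ form the \emph{fiber} of $C$. The ideal $I$ of $X_\cL$ is spanned by the differences of monomials in a common fiber. It is prime of codimension $2$, and we assume throughout that it contains no linear form. If $F_\bullet$ is the minimal free resolution of $S/I$ and $t_k$ is the largest total degree of a basis element of $F_k$, then $\reg I=\max_{k\ge1}(t_k-k+1)$.

Let $B$ be an $n\times2$ matrix whose columns are a basis of $\cL$, with rows $\bb_i=(b_{i1},b_{i2})$. We regard the Gale diagram $G=\{\bb_1,\dots,\bb_n\}$ as a multiset. Its members add up to $0$, and they generate $\ZZ^2$ because $\cL$ is saturated. Changing the basis of $\cL$ amounts to applying an element of $\GL_2(\ZZ)$ to $G$. If $\bb_i=0$, then $x_i$ occurs in no minimal binomial generator of $I$, and deleting it changes neither the degree nor the Betti numbers. We therefore assume that all Gale vectors are nonzero, so that $n=n'$.

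A nonzero $\xi\in\ZZ^2$ gives a binomial $f_\xi=\bx^{(B\xi)^+}-\bx^{(B\xi)^-}\in I$ of degree
\[
\norm{\xi}\coloneqq\sum_i\max(\bb_i\cdot\xi,0)=\frac12\sum_i\abs{\bb_i\cdot\xi}.
\]
This formula defines a norm on $\RR^2$. We put $f=f_{(1,0)}$ and $g=f_{(0,1)}$, and write $d_1$ and $d_2$ for their degrees. Each of $f$ and $g$ generates the prime ideal of a saturated lattice of rank $1$. So they are irreducible, and they form a regular sequence.

\begin{proposition}[{\cite[Corollary 2.2]{DS}}]\label{prop:deg}
For every Gale diagram of $\cL$,
\[
\deg I=d_1d_2-\sum\min\bigl(\abs{b_{i1}b_{j2}},\abs{b_{i2}b_{j1}}\bigr),
\]
where the sum is over the pairs $i<j$ such that $\bb_i$ and $\bb_j$ lie in opposite open quadrants.
\end{proposition}

This is stated in \cite{DS} in characteristic $0$. It holds over any field, since the Hilbert function of $S/I$ counts fibers.

\begin{proposition}[{\cite[Theorem 9.2]{MS}}]\label{prop:tor}
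Let $\Delta_C$ be the simplicial complex generated by the supports of the monomials in the fiber of $C$. Then $\Tor_k^S(S/I,\Bbbk)_C\cong\widetilde H_{k-1}(\Delta_C;\Bbbk)$ for $k\ge1$.
\end{proposition}

\section{Cohen--Macaulay toric ideals}\label{sec:CM}

We first reduce to the case where $f$ and $g$ are quadrics. The count in the following proof is the classical one behind the Cohen--Macaulay case of \eqref{eq:EG}.

\begin{lemma}\label{lem:quadrics}
If $I$ is Cohen--Macaulay, then $\reg I\le\deg I-1$. If equality holds, then $\cL$ has a Gale diagram with $d_1=d_2=2$.
\end{lemma}

\begin{proof}
We may assume that $\Bbbk$ is infinite. Let $A$ be an artinian reduction of $S/I$ by linear forms. It has length $\deg I$, and $A_j\ne0$ exactly for $0\le j\le\reg I-1$. Its first three components have dimensions $1$, $2$ and $3-\dim I_2$. Hence $\deg I\ge\reg I+1$, and equality forces $\dim I_2\ge2$.

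Since $I$ contains no linear form, all nonzero lattice points have norm at least $2$, and $I_2$ is spanned by the $f_\xi$ with $\norm\xi=2$. If $\dim I_2\ge2$, we can choose independent $\xi,\eta\in\ZZ^2$ of norm $2$ with $\abs{\det(\xi,\eta)}$ minimal. Any lattice point of the triangle $\conv\{0,\xi,\eta\}$ other than a vertex would have norm $2$ and give a smaller determinant. So there is none, and $\xi,\eta$ is a basis of $\ZZ^2$. Now use the basis $B\xi,B\eta$ of $\cL$.
\end{proof}

\subsection{Complete intersections}
The next result separates out the complete intersections; compare the criterion in \cite[Lemma 3.1]{PS}. The entries of \cref{tab:ci} appear in the same order as the saturated lattices in the table of \cite[\S4.2]{CPS}.

\begin{table}[ht]
\centering
\begin{tabular}{cll}
\toprule
$n'$ & \multicolumn{2}{c}{Pairs of binomials}\\
\midrule
4 & $(pq-y_1^2,\ p^2-qz_1)$ & \\ \addlinespace
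5 & $(p^2-y_1y_2,\ p^2-z_1z_2)$ & $(pq-y_1y_2,\ p^2-qz_1)$\\
  & $(py_1-y_2^2,\ p^2-z_1z_2)$ & $(pq-y_1^2,\ pz_1-qz_2)$\\
  & $(py_1-y_2^2,\ pz_1-z_2^2)$ & \\ \addlinespace
6 & $(pq-y_1y_2,\ pq-z_1z_2)$ & $(pq-y_1y_2,\ pz_1-qz_2)$\\
  & $(py_1-y_2y_3,\ pz_1-z_2^2)$ & $(py_1-y_2y_3,\ p^2-z_1z_2)$\\
  & $(y_1^2-y_2y_3,\ z_1^2-z_2z_3)$ & \\ \addlinespace
7 & $(py_1-y_2y_3,\ pz_1-z_2z_3)$ & $(y_1y_2-y_3y_4,\ z_1^2-z_2z_3)$\\ \addlinespace
8 & $(y_1y_2-y_3y_4,\ z_1z_2-z_3z_4)$ & \\
\bottomrule
\end{tabular}
\medskip
\caption{The $14$ complete intersections. Different symbols are different variables. Each lattice is spanned by the exponent differences of the two binomials.}
\label{tab:ci}
\end{table}

\begin{proposition}\label{prop:ci}
Suppose that $d_1=d_2=2$ and that no two Gale vectors lie in opposite open quadrants. Then $I=\langle f,g\rangle$, $\reg I=3$ and $\deg I=4$. Up to permutations of coordinates, the lattices having such a Gale diagram are exactly the $14$ in \cref{tab:ci}.
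\end{proposition}

\begin{proof}
By \cref{prop:deg}, $\deg I=4$. The ideal $\langle f,g\rangle\subseteq I$ is unmixed of the same codimension and degree, so it equals $I$. The Koszul complex gives $\reg I=3$.

The variables common to $f$ and $g$ are those whose Gale vectors lie in open quadrants. The hypothesis therefore says that they all divide one monomial of $f$ or all divide one monomial of $g$; we may assume the former. In particular there are at most two of them, which we call $p$ and $q$. Write $y_i$ and $z_i$ for the other variables of $f$ and $g$. Since neither binomial is a difference of squares, the possibilities up to sign and renaming are these.
\begin{itemize}
\item \emph{No common variable.} Each binomial has the shape $y_1y_2-y_3y_4$ or $y_1^2-y_2y_3$. This gives $3$ unordered pairs.
\item \emph{One common variable.} Each binomial has the shape $py_1-y_2y_3$, $py_1-y_2^2$ or $p^2-y_1y_2$. This gives $6$ unordered pairs.
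\item \emph{Two common variables.} Then $f$ is $pq-y_1y_2$ or $pq-y_1^2$, and $g$ is $pq-z_1z_2$, $pq-z_1^2$, $pz_1-qz_2$ or $p^2-qz_1$. The pair $(pq-y_1^2,\,pq-z_1^2)$ is excluded because $I$ is prime. The pairs $(pq-y_1y_2,\,pq-z_1^2)$ and $(pq-y_1^2,\,pq-z_1z_2)$ give, after renaming, the same lattice as $(p^2-y_1y_2,\,p^2-z_1z_2)$. This leaves $5$ pairs.
\end{itemize}
These are the entries of the table. Each entry satisfies the hypothesis, and it defines a saturated lattice because its matrix $B$ has a $2\times2$ minor equal to $\pm1$. Finally, the $14$ lattices are inequivalent. Indeed, $\pm f$ and $\pm g$ are the only quadratic binomials in $I$ unless $f$ and $g$ share a monomial, and this happens only for two entries, which have different $n'$.
\end{proof}

\subsection{The remaining pairs of quadrics}

\begin{proposition}\label{prop:hexagon}
Suppose that $d_1=d_2=2$ and that two Gale vectors lie in opposite open quadrants. Then $\cL$ is as in \cref{thm:main}\textup{(b)} with $d=3$, or as in \textup{(c)} or \textup{(d)}.
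\end{proposition}

\begin{proof}
After changing the sign of $g$ if necessary, we have $f=py-qy'$ and $g=pz-qz'$ for variables $p,q,y,y',z,z'$ that need not be distinct. Label the vertices of a hexagon, in cyclic order, by
\[
p:(1,1),\quad z:(0,1),\quad y':(-1,0),\quad q:(-1,-1),\quad z':(0,-1),\quad y:(1,0).
\]
The Gale vector of a variable is the sum of the vertices that it labels.

Nonadjacent vertices have different labels. For seven of the nine pairs, this is because the two monomials of $f$, and likewise of $g$, are coprime. If $y=z$ or $y'=z'$, then $f-g$ is a product of two nonzero linear forms, one of which would lie in $I$.

Thus $G$ is obtained from the six vertices by adding together the endpoints of some disjoint edges. The $12$ symmetries of the hexagon lie in $\GL_2(\ZZ)$, and up to these there are five choices.
\[
\begin{array}{lll}
\text{Coincidences} & G & \text{Outcome}\\ \hline
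\text{none} & \pm(1,1),\ \pm(1,0),\ \pm(0,1) & \text{(d)}\\
z'=y & \pm(1,1),\ (-1,0),\ (0,1),\ (1,-1) & \text{(c)}\\
z=y',\ q=z' & (1,0),\ (-1,1),\ (-1,-2),\ (1,1) & \text{(b) with }d=3\\
z=y',\ z'=y & \pm(1,1),\ \pm(1,-1) & \text{index }2\\
z=y',\ q=z',\ y=p\quad & (-1,1),\ (-1,-2),\ (2,1) & \text{index }3
\end{array}
\]
The last two diagrams do not generate $\ZZ^2$, so they do not occur.
\end{proof}

\section{Regularity of non-Cohen--Macaulay toric ideals}\label{sec:quad}

The following is a consequence of the minimal free resolution constructed in \cite{PS}, but it can be proved without building that resolution. The parallelogram in Step 1 is a \emph{syzygy quadrangle} of Peeva and Sturmfels, and that step follows their ideas. Step 2 uses a standard isomorphism from linkage theory.

\begin{proposition}[Peeva--Sturmfels]\label{prop:reg}
If $I$ is not Cohen--Macaulay, then $\cL$ has a Gale diagram that meets all four open quadrants and satisfies $\reg I=d_1+d_2-2$.
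\end{proposition}

\begin{proof}
\emph{Step 1: the last syzygies.} By the Auslander--Buchsbaum formula, $F_3\ne0$. Let $C$ be the degree of a basis element of $F_k$, where $k\ge3$, and let $\bx^\ba$ lie in its fiber. The fiber consists of the monomials $\bx^{\ba-B\xi}$ with $\xi\in\ZZ^2$ and $B\xi\le\ba$. The support of such a monomial is $\{i\mid \bb_i\cdot\xi<a_i\}$. For each facet of $\Delta_C$ choose one $\xi$ with that support, and let $M$ be the set of chosen points.

No lattice point is a convex combination, with positive coefficients, of two or more points of $M$: it would give a monomial in the fiber whose support contains two different facets. So $M$ is the vertex set of $\conv M$, and $\conv M$ has no other lattice points. In particular, no two points of $M$ are congruent modulo $2$, and $\abs M\le4$.

By the nerve lemma \cite[Theorem 10.6]{Bj}, $\Delta_C$ is homotopy equivalent to the nerve of its facets, which has vertex set $M$. By \cref{prop:tor}, this nerve has homology in dimension $k-1\ge2$. Hence $k=3$, $\abs M=4$, and the nerve is the boundary of a tetrahedron. By Pick's formula, any three points of $M$ span a triangle of area $1/2$, so $\conv M$ is a parallelogram of area $1$. After changing $\bx^\ba$ and the basis of $\cL$, we have $M=\{0,1\}^2$.

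The four facets have no common element, so
\[
a_i=\max_{\xi\in M}\bb_i\cdot\xi=\max(b_{i1},0)+\max(b_{i2},0)\qquad\text{for all }i.
\]
Thus $C$ has total degree $d_1+d_2$. Any three facets do have a common element, so each corner of the square is the unique maximizer of some $\bb_i$ on $M$. This means that $G$ meets every open quadrant.

\emph{Step 2: the last syzygies attain the regularity.} By Step 1, $F_4=0$, and there is a Gale diagram meeting all four open quadrants with $t_3=d_1+d_2$. It remains to show that $t_1<t_2<t_3$.

Suppose that $t_k\ge t_{k+1}$, where $k\in\{1,2\}$. By minimality, a basis element of $F_k$ of degree $t_k$ does not occur in the differential of $F_{k+1}$. Its dual is then a cocycle of $\Hom(F_\bullet,S)$, and by minimality again it is not a coboundary. So $\Ext^k_S(S/I,S)$ is nonzero in degree $-t_k$. This is impossible for $k=1$, because $\codim I=2$. For $k=2$, put $J=\langle f,g\rangle$. By \cite[Lemma 1.2.4]{BH},
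\[
\Ext^2_S(S/I,S)\cong\Hom_S(S/I,S/J)(d_1+d_2)\cong\bigl((J:I)/J\bigr)(t_3).
\]
As $I$ is not Cohen--Macaulay, $J\ne I$, and $J:I$ is a proper ideal. The module therefore vanishes in all degrees up to and including $-t_3$. Since $-t_2\le-t_3$, this is a contradiction.
\end{proof}

\section{Comparing degree and regularity}\label{sec:identity}

In this section $G$ is a Gale diagram that meets all four open quadrants. Partition it as $Q_1\sqcup Q_2\sqcup Q_3\sqcup Q_4$, with $Q_k$ contained in the $k$th closed quadrant; vectors on an axis may go to either side. Define
\[
\alpha_k=\sum_{\bb_i\in Q_k}\abs{b_{i1}},\qquad
\beta_k=\sum_{\bb_i\in Q_k}\abs{b_{i2}},\qquad
T_{kl}=\sum_{\bb\in Q_k,\ \bb'\in Q_l}\abs{\det(\bb,\bb')}.
\]
Write $\alpha_{kl}=\alpha_k+\alpha_l$, $\beta_{kl}=\beta_k+\beta_l$ and $T=T_{13}+T_{24}$. Every $\alpha_k$ and $\beta_k$ is at least $1$. Since the Gale vectors add up to $0$,
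\begin{equation}\label{eq:balance}
d_1=\alpha_1+\alpha_4=\alpha_2+\alpha_3,\qquad d_2=\beta_1+\beta_2=\beta_3+\beta_4.
\end{equation}
We will freely apply reflections in the axes and the exchange of coordinates. They preserve this setup, as well as $T$ and $d_1+d_2$.

\subsection{The identity}
Together with \cref{prop:reg}, the next result gives \eqref{eq:intro}.

\begin{proposition}\label{prop:identity}
We have
\[
4\bigl(\deg I-(d_1+d_2-2)\bigr)=2T+(\alpha_{13}-2)(\beta_{24}-2)+(\alpha_{24}-2)(\beta_{13}-2).
\]
\end{proposition}

\begin{proof}
If $\bb_i$ and $\bb_j$ lie in opposite closed quadrants, then $b_{i1}b_{j2}$ and $b_{i2}b_{j1}$ do not have opposite signs, so
\[
2\min\bigl(\abs{b_{i1}b_{j2}},\abs{b_{i2}b_{j1}}\bigr)=\abs{b_{i1}b_{j2}}+\abs{b_{i2}b_{j1}}-\abs{\det(\bb_i,\bb_j)}.
\]
The minimum is $0$ if either vector lies on an axis. We may therefore take the sum in \cref{prop:deg} over $Q_1\times Q_3$ and $Q_2\times Q_4$, and we obtain
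\begin{align*}
4\deg I&=(\alpha_{13}+\alpha_{24})(\beta_{13}+\beta_{24})-2(\alpha_1\beta_3+\alpha_3\beta_1+\alpha_2\beta_4+\alpha_4\beta_2)+2T\\
&=2T+\alpha_{13}\beta_{24}+\alpha_{24}\beta_{13}+(\alpha_1-\alpha_3)(\beta_1-\beta_3)+(\alpha_2-\alpha_4)(\beta_2-\beta_4).
\end{align*}
The last two terms cancel by \eqref{eq:balance}. Now subtract $4(d_1+d_2-2)=2(\alpha_{13}+\alpha_{24}+\beta_{13}+\beta_{24})-8$.
\end{proof}

\begin{lemma}\label{lem:T}
We have $T\ge2$.
\end{lemma}

\begin{proof}
Let $\bs_k$ be the sum of $Q_k$; it lies in the $k$th open quadrant. Note that lattice points in adjacent open quadrants have determinant at least $2$ in absolute value.

Suppose that $T\le1$, say $T_{13}=0$. Then $Q_1\cup Q_3$ lies on a line through the first and third open quadrants. This line contains $\bs=\bs_1+\bs_3=-\bs_2-\bs_4$. Since
\[
\abs{\det(\bs_2,\bs)}=\abs{\det(\bs_2,\bs_4)}\le T_{24}\le1,
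\]
we must have $\bs=0$. Then $T_{24}\equiv\det(\bs_2,\bs_4)=0\pmod 2$, so $T_{24}=0$ and $Q_2\cup Q_4$ also lies on a line. Hence $G$ is contained in the lattice spanned by two visible points in adjacent open quadrants. That lattice has index at least $2$, whereas $G$ generates $\ZZ^2$.
\end{proof}

\subsection{When equality holds}

\begin{proposition}\label{prop:equality}
We have $d_1+d_2-2\le\deg I-1$. If equality holds, then $\cL$ is as in \cref{thm:main}\textup{(b)}, \textup{(c)} or \textup{(d)}.
\end{proposition}

\begin{proof}
The inequality follows from \cref{prop:identity} and \cref{lem:T}. If equality holds, then $T=2$ and both products in \cref{prop:identity} vanish. Up to symmetry, either $\alpha_{13}=\alpha_{24}=2$ or $\alpha_{13}=\beta_{13}=2$.

\smallskip
\noindent\emph{Case 1: $\alpha_{13}=\alpha_{24}=2$.} Each $Q_k$ consists of one vector $\bu_k$ in the open quadrant, with first coordinate $\pm1$, and possibly some vertical vectors. Let $(0,h_1),\dots,(0,h_m)$ be all the vertical Gale vectors, and write $\bu_1+\bu_3=(0,h)$ and $\bu_2+\bu_4=(0,h')$. Then
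\[
h+h'+\sum_j h_j=0,\qquad \abs h+\abs{h'}+\sum_j\abs{h_j}=T=2.
\]
So one of the numbers $h,h',h_1,\dots,h_m$ is $1$, one is $-1$, and the rest are $0$. As the $h_j$ are nonzero, $m\le2$.
\begin{itemize}
\item If $m=2$, then $G=\{\pm\bu_1,\pm\bu_2,\pm(0,1)\}$, which is (d).
\item If $m=1$, we may assume that $h=0$. Then $G=\{\pm\bu_1,\bu_2,\bw,-\bu_2-\bw\}$ with $\bw=(0,\pm1)$, which is (c).
\item If $m=0$, we may assume that $h=-1$, replacing $G$ by $-G$ if necessary. Then $G=\{(1,a),(-1,e+1),(-1,-a-1),(1,-e)\}$ with $a,e\ge1$. The map $(x,y)\mapsto(x,ax-y)$ takes this to (b) with $d=a+e+2$.
\end{itemize}

\noindent\emph{Case 2: $\alpha_{13}=\beta_{13}=2$.} Now $Q_1=\{(1,1)\}$ and $Q_3=\{(-1,-1)\}$, so $\bs_2=-\bs_4$ and $T_{24}=2$. The determinants of the pairs in $Q_2\times Q_4$ add up to $\det(\bs_2,\bs_4)=0$. Hence there are pairs $(\bv,\bv')$ and $(\bw,\bw')$ with $\det(\bv,\bv')=-\det(\bw,\bw')=\pm1$, and every other pair in $Q_2\times Q_4$ is parallel.

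Suppose that these two pairs involve four different members of $G$. Then $\bw'$ is parallel to $\bv$ and $\bv'$ is parallel to $\bw$, and these two directions are different. Any further member of $Q_2\cup Q_4$ would be parallel to both directions, so there is none. From $\bv+\bw+\bv'+\bw'=0$ we get $\bw'=-\bv$ and $\bv'=-\bw$. This is (d) with $\bu=(1,1)$.

Otherwise, replacing $G$ by $-G$ if necessary, we may assume that $\bv'$ and $\bw'$ are the same member. Then $\bv$ and $\bw$ lie in one closed quadrant and on opposite sides of the line $\RR\bv'$, so they are independent. Any further member of $Q_4$ would be parallel to both, so $Q_4=\{\bv'\}$. Moreover, $\bv+\bw$ and all further members of $Q_2$ are parallel to $\bv'$, and hence are positive integer multiples of the visible point $-\bv'$. They add up to $-\bv'$, so $Q_2=\{\bv,\bw\}$ and $\bv'=-\bv-\bw$. This is (c) with $\bu=(1,1)$.
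\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to verify that the three infinite families attain the bound.

\begin{lemma}\label{lem:generator}
In cases \textup{(b)}, \textup{(c)} and \textup{(d)} of \cref{thm:main}, $I$ has a minimal generator of degree $\deg I-1$. In case \textup{(b)}, $\deg I=d$.
\end{lemma}

\begin{proof}
If a fiber consists of exactly two monomials and they are coprime, then their difference is a minimal generator, since $\langle x_1,\dots,x_n\rangle I$ vanishes in that multidegree. We exhibit such a fiber in each case.

In (b), \cref{prop:deg} gives $\deg I=2(d-1)-(d-2)=d$. Number the variables in the order in which the Gale vectors are listed. The monomials in the fiber of $x_3^{d-1}$ have exponent vectors
\[
\bigl(i,\ j-i,\ (d-1)(1-j)-i,\ i+(d-2)j\bigr),\qquad i,j\in\ZZ.
\]
Nonnegativity forces $i=0$ and $j\in\{0,1\}$, so the fiber is $\{x_3^{d-1},\,x_2x_4^{d-2}\}$.

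In (c) and (d), we can arrange that $\bu=b\bv-c\bw$ with $b,c$ coprime and positive. In (d), it suffices to change the signs of $\bv$ and $\bw$ as needed. In (c), write $\bu$ as an integer combination of $\bv$, $\bw$ and $-\bv-\bw$. The three coefficients are distinct, because $\bu$ is parallel to none of these vectors. Subtract the middle coefficient from all three and rename the vectors.

Take coordinates with $\bv=(1,0)$ and $\bw=(0,1)$. The only Gale vectors in opposite open quadrants are $\pm\bu$, so
\[
\deg I=(b+1)(c+1)-bc=b+c+1.
\]
Let $\xi=(c,b)$ and $\ba=(B\xi)^+$, so that $f_\xi$ has degree $b+c$. Consider a monomial $\bx^{\ba-B\eta}$ in the fiber of $\bx^\ba$. The variables with Gale vectors $\pm\bu$ have exponents $\mp\bu\cdot\eta$. Hence $\bu\cdot\eta=0$, and $\eta=k\xi$ for an integer $k$. The variable of $\bv$ then has exponent $c(1-k)$, and the variable of $-\bv$ or $-\bv-\bw$ has exponent $ck$ or $(b+c)k$. So $k\in\{0,1\}$, and the fiber consists of the two terms of $f_\xi$.
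\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
We always have $\reg I\le\deg I-1$. This is \cref{lem:quadrics} if $I$ is Cohen--Macaulay, and it follows from \cref{prop:reg,prop:equality} otherwise.

Suppose that equality holds. If $I$ is Cohen--Macaulay, then \cref{lem:quadrics} and \cref{prop:ci,prop:hexagon} place $\cL$ in one of (a)--(d). If it is not, then \cref{prop:reg,prop:equality} place $\cL$ in one of (b)--(d).

Conversely, in (a) the ideal is a complete intersection of maximal regularity by \cref{prop:ci}. In (b)--(d), \cref{lem:generator} gives $\reg I\ge\deg I-1$, so equality holds and $I$ has a minimal generator of degree $\reg I$. A complete intersection of forms of degrees $e_1,e_2\ge2$ has regularity $e_1+e_2-1>\max(e_1,e_2)$, so $I$ is not a complete intersection.

Finally, consider (b). For $d=3$, $I$ is the ideal of the twisted cubic, which is Cohen--Macaulay. Conversely, suppose that $I$ is Cohen--Macaulay. Since it has maximal regularity and is not a complete intersection, \cref{lem:quadrics} and \cref{prop:ci,prop:hexagon} show that $\cL$ also has the diagram (b) with parameter $3$. The parameter equals $\deg I$, so $d=3$.
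\end{proof}

\section{Future work}\label{sec:future}

The proof of \cref{prop:identity} does not use that $\cL$ is saturated, although that of \cref{lem:T} does. The identity may therefore also be useful for studying $\deg I-\reg I$ for arbitrary homogeneous lattice ideals of codimension $2$. For toric ideals, the natural next step is the following.

\begin{question}
Which toric varieties of codimension $2$ satisfy $\reg X=\deg X-2$? For those that are not arithmetically Cohen--Macaulay, the right side of \eqref{eq:intro} equals $8$, so $2\le T\le4$.
\end{question}

\end{document}
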